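\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\ee{\mathrm e}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Trigonal Toda lattice equation]{Abelian solutions and non-integrability of the trigonal Toda lattice equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we study Matsutani's trigonal Toda lattice equation
$$
-\frac12\frac{d^3q_\ell}{dt^3}
=\ee^{q_{\ell+1}}+\ee^{q_{\ell+\zeta}}+\ee^{q_{\ell+\zeta^2}}-3\ee^{q_\ell},
\qquad \ell\in\ZZ[\zeta],\quad \zeta=\ee^{2\pi\sqrt{-1}/3},
$$
whose known solution comes from the equianharmonic elliptic curve. We solve it on every elliptic curve, and prove that these are the only non-stationary solutions given by abelian functions with poles on a theta divisor. Thus no Jacobian of genus at least two gives such a solution. More generally, an abelian solution is elliptic whenever its polar divisor has ordinary singularities in codimension one. We also prove that every non-degenerate periodic reduction has only two independent first integrals rational in $q,\ee^q,\dot q,\ddot q$.
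\end{abstract}

\maketitle

\section{Introduction}

Addition formulae are a classical source of nonlinear lattices. Toda's lattice \cite{To} comes from an addition formula of elliptic functions, and the hyperelliptic versions of that formula solve it in every genus \cite{KdMP}.

Matsutani \cite{M} applied the same construction to a three-term formula for the equianharmonic curve $y(y-s)=x^3$, due to Eilbeck, Matsutani and \^Onishi \cite{EMO}. He obtained the \emph{trigonal Toda lattice equation}
\begin{equation}\label{eq:toda}
-\frac12\frac{d^3q_\ell}{dt^3}=(L\ee^q)_\ell,\qquad
(La)_\ell:=a_{\ell+1}+a_{\ell+\zeta}+a_{\ell+\zeta^2}-3a_\ell,
\end{equation}
on $\ZZ[\zeta]$, together with a solution on that curve. In \cite[Section 4]{M} he asked whether \eqref{eq:toda} is integrable, and suggested that it might have algebro-geometric solutions of higher genus. We know of no later work on either question.

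In this article, we determine the range of this construction. Every elliptic curve gives solutions (Proposition \ref{prop:ell}), as follows quickly from a formula of Eilbeck, England and \^Onishi \cite{EEO}. Our main result is the converse. A solution given by a meromorphic function on an abelian variety comes from an elliptic curve, provided that its polar divisor has ordinary singularities in codimension one (Proposition \ref{prop:main}). This classifies all solutions with poles on a theta divisor, in every dimension, and none has higher genus (Proposition \ref{prop:theta}). Finally we find all the rational first integrals of the periodic lattice. There are too few for Liouville integrability (Proposition \ref{prop:int}).

The notion of an abelian solution, and the idea of studying it along its polar divisor, are taken from Krichever and Shiota \cite{KS}, who treated the two-dimensional Toda lattice. For the first integrals we use Poincar\'e's perturbation method, which Kozlov and Treshchev \cite{KT} applied to Hamiltonian systems with exponential interaction, and the reduction to weighted homogeneous integrals used by Yoshida \cite{Y}.

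Section 2 gives the elliptic solutions, and Section 3 the converse. Section 4 treats the first integrals, and Section 5 states what remains open.

\section{Solutions on an arbitrary elliptic curve}

Let $E$ be any complex elliptic curve, with Weierstrass functions $\wp$ and $\sigma$, and put
$$
y(z):=\tfrac12\wp'(z)=-\tfrac12(\log\sigma)'''(z)=-z^{-3}+O(z).
$$
For $c\in\CC$, let $v_0,v_1,v_2$ be the solutions of $y(v)=c$ in $E$, counted with multiplicity. By Abel's theorem we can lift them to $\CC$ so that $v_0+v_1+v_2=0$. Then \cite[Theorem 5.1]{EEO}
\begin{equation}\label{eq:add}
y(z)+c=-\frac{\sigma(z+v_0)\sigma(z+v_1)\sigma(z+v_2)}
{\sigma(z)^3\,\sigma(v_0)\sigma(v_1)\sigma(v_2)}.
\end{equation}
Indeed, both sides have the same divisor and the same leading term at $0$.

\begin{proposition}\label{prop:ell}
For every $E$ and all $c,z_0\in\CC$, the functions
$$
q_{\ell_0+\ell_1\zeta}(t)=\log\bigl(y(t+z_0+\ell_0v_0+\ell_1v_1)+c\bigr),
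\qquad \ell_0,\ell_1\in\ZZ,
$$
satisfy \eqref{eq:toda}.
\end{proposition}

\begin{proof}
The step $\ell\mapsto\ell+\zeta^j$ shifts the argument by $v_j$. By \eqref{eq:add}, the function $f=y+c$ satisfies
$$
-\tfrac12(\log f)'''=\sum_j y(z+v_j)-3y(z)=\sum_j f(z+v_j)-3f(z).\qedhere
$$
\end{proof}

\begin{remark}
The solution of \cite{M} is the case $g_2=0$, where $v_j=\zeta^jv_0$. The calculation also works for $\sigma(z)=\sinh z$ and $\sigma(z)=z$, if $c\neq0$. The first gives solitary waves with profile $c-\cosh z/\sinh^3z$. The second gives the rational solution $\ee^{q_\ell}=v^{-3}-(t-\ell v)^{-3}$ (compare \cite[Remark 3.2]{M}).
\end{remark}

\section{Abelian solutions of the trigonal Toda lattice equation}

Let $A$ be a complex abelian variety with tangent space $\CC^g$. Let $U\in\CC^g$, and let $D$ be the derivative along $U$. Let $V_0,V_1,V_2\in A$ have sum zero, and let $\phi:\ZZ[\zeta]\to A$ be the homomorphism with $\phi(\zeta^j)=V_j$. An \emph{abelian solution} is a meromorphic function $f$ on $A$ such that $Df\not\equiv0$ and
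\begin{equation}\label{eq:ab}
-\tfrac12D^3\log f(z)=\sum_{j=0}^2f(z+V_j)-3f(z).
\end{equation}
Thus $\ee^{q_\ell(t)}=f(z+tU+\phi(\ell))$ solves \eqref{eq:toda} for general $z$. We fix such an $f$ and denote its reduced polar divisor by $\cP$. A \emph{general} point is one outside a countable union of proper subvarieties.

Let $H$ be the Zariski closure of the subgroup $\CC U$, and let $\pi:A\to B:=A/H$ be the projection. A subvariety is \emph{invariant} if it is stable under $H$. For an irreducible subvariety, this means that $U$ is tangent to it at a general point. A non-invariant prime divisor maps onto $B$.

We begin with the operator $L$.

\begin{lemma}\label{lm:harm}
Let $a:\ZZ[\zeta]\to\CC$ satisfy $La=0$.
\begin{enumerate}
\item If $a$ takes finitely many values, then it is constant.
\item If $a$ is supported on finitely many cosets of a subgroup of infinite index, then $a=0$.
\end{enumerate}
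\end{lemma}

\begin{proof}
Since $-\zeta^j=\zeta^{j+1}+\zeta^{j+2}$, any site can be reached from any other by the steps $\zeta^j$. So (1) is the maximum principle.

For (2), take a non-zero homomorphism $\lambda:\ZZ[\zeta]\to\ZZ$ which kills the subgroup. It is bounded on the support. The three integers $\lambda(\zeta^j)$ have sum zero. After changing the sign of $\lambda$ if necessary, one of them, $\lambda(\zeta^i)$, is positive and strictly larger than the other two. If $\ell$ minimizes $\lambda$ on the support, then $0=(La)_{\ell-\zeta^i}=a_\ell$, a contradiction.
\end{proof}

This determines the poles of $f$.

\begin{lemma}\label{lm:pole}
To each non-invariant prime divisor $W$ there corresponds a real number $n(W)$, which is at least $1$ if $W\subset\cP$ and is $0$ otherwise, such that
\begin{gather*}
f(p+tU)=-n(W)\,t^{-3}+O(1)\quad\text{for general }p\in W,\\
\ord_Wf=\sum_jn(W+V_j)-3n(W).
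\end{gather*}
\end{lemma}

\begin{proof}
Put $W_\ell=W+\phi(\ell)$ and $m_\ell=\ord_{W_\ell}f$. For general $p\in W$, the function $f(p+\phi(\ell)+tU)$ has order $m_\ell$ at $t=0$. Write its polar part as $\sum_{k\ge1}a^k_\ell t^{-k}$. Here $a^k_\ell$ is the value at $p+\phi(\ell)$ of a meromorphic function $a^k$ on $W_\ell$. The polar part of \eqref{eq:ab} gives
\begin{equation}\label{eq:polar}
La^3=-m,\qquad La^k=0\quad(k\ne3).
\end{equation}

We claim that each sequence $(a^k_\ell)_\ell$ takes finitely many values. Let $M=\{\ell: W_\ell=W\}$.

Suppose that $M$ has infinite index. The sequence is supported on finitely many cosets of $M$, and $m$ is $M$-periodic. Lemma \ref{lm:harm}(2), applied to $a^k_{\ell+\ell'}-a^k_\ell$ with $\ell'\in M$, shows that the sequence is $M$-periodic. This proves the claim in this case.

Suppose that $M$ has finite index, and let $\Gamma$ be the Zariski closure of the image of $\phi$. Each $W_\ell$ is stable under the identity component of $\Gamma$. Hence $a^k$ restricts to a meromorphic function on $C=p+\Gamma$, and $\sum_ja^k(z+V_j)-3a^k(z)$ is locally constant on $C$. Let $Z$ be a prime divisor of $C$. It has infinitely many translates $Z+\phi(\ell)$, because it is not stable under the identity component of $\Gamma$. Take a general $z\in Z$ and a tangent vector $U'$ of $C$ transversal to $Z$. The coefficient of any negative power of $s$ in $a^k(z+\phi(\ell)+sU')$ satisfies the hypotheses of Lemma \ref{lm:harm}(2), so it vanishes. Thus $a^k$ has no pole on $C$ and is locally constant there. The claim follows.

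Put $n_\ell=-a^3_\ell$, so that $Ln=m$. At a site where $\operatorname{Re}n$ is minimal we have $m_\ell\ge0$, so all the $a^k_\ell$ vanish at that site. Hence $\operatorname{Re}n\ge0$ everywhere. By \eqref{eq:polar} and Lemma \ref{lm:harm}(1), $a^k=0$ for $k\ne3$ and $\operatorname{Im}n=0$. If $W_\ell\subset\cP$, it follows that $m_\ell=-3$, and so
$$
n_\ell=1+\tfrac13\sum_jn_{\ell+\zeta^j}\ge1.
$$
Finally, $a^3$ is meromorphic on $W_\ell$ and real at its general points, so it is constant.
\end{proof}

Let $p$ be a point such that $p+\CC U\not\subset\cP$. Take linear coordinates $(t,s)\in\CC\times\CC^{g-1}$ centred at $p$, with $D=\partial_t$. Let $w_W$ be the Weierstrass polynomial in $t$ of each component $W$ of $\cP$ through $p$. By Lemma \ref{lm:pole}, the function $f+\frac12\sum_W n(W)D^3\log w_W$ has no polar divisor near $p$. Therefore
\begin{equation}\label{eq:local}
f=-\sum_i\frac{n_i}{(t-x_i(s))^3}+h(t,s),\qquad h\text{ holomorphic},
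\end{equation}
where $x_i(s)$ runs over the roots of the $w_W$ and $n_i$ is the corresponding $n(W)$.

Put $\cN=\sum n(W)W$, and let $\cN_j$ be its translate by $-V_j$. Let $B'\subset B$ be the closed set of points whose fibre lies in a non-invariant component of $\cP$. It has codimension at least two, since such a component contains no invariant divisor.

\begin{lemma}\label{lm:div}
No component of $\dv f$ is invariant, and
\begin{equation}\label{eq:div}
\dv f=\cN_0+\cN_1+\cN_2-3\cN .
\end{equation}
\end{lemma}

\begin{proof}
There is a non-invariant component $W$ of $\cP$. Otherwise $f$ would be constant on the general fibre of $\pi$, and $Df=0$.

Suppose that $f$ vanishes along an invariant prime divisor $Z$. A general fibre of $\pi$ in $Z$ is not contained in $\cP$, and it meets $W$ at some point $p$. The line $p+\CC U$ is Zariski dense in this fibre, so \eqref{eq:local} applies and shows that $f(p+tU)$ has a triple pole. But this line lies in $Z$, a contradiction.

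By Lemma \ref{lm:pole}, the right side of \eqref{eq:div} is the non-invariant part of $\dv f$. So it exceeds $\dv f$ by an effective divisor, the invariant polar part. Both sides of \eqref{eq:div} are homologous to zero, so this effective divisor is zero.
\end{proof}

We say that $\cP$ has \emph{ordinary singularities in codimension one} if, outside a subvariety of codimension at least three in $A$, it is locally a union of smooth, pairwise transversal hypersurfaces. This holds for normal divisors, for divisors with normal crossings, and for all unions of translates of abelian subvarieties.

The next lemma is the main step. We show that a place where $\cP$ is tangent to the flow would produce another such place with a larger coefficient.

\begin{lemma}\label{lm:linear}
If $\cP$ has ordinary singularities in codimension one, then each of its components is a translate of an abelian subvariety.
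\end{lemma}

\begin{proof}
A \emph{tangency locus} is an irreducible non-invariant subvariety $Y\subset A$ of codimension two, at whose general point some branch of $\cP$ is tangent to $U$. There are finitely many, since each lies in the proper subvariety $\{w=Dw=0\}$ of some component $\{w=0\}$ of $\cP$.

\emph{Step 1. A component $W$ which is not a translate of an abelian subvariety contains a tangency locus.} The tangent hyperplane of $W$ is not constant. So for some constant vector field $D'$, the rational function $\rho=D'w/Dw$ on $W$ is not constant.

Suppose that $\rho$ is regular on the part of the normalization $\widetilde W$ lying over $B\setminus B'$. Since $\widetilde W\to B$ is proper and surjective, $\rho$ is then integral over the local rings of $B\setminus B'$. The coefficients of its minimal polynomial over $\CC(B)$ are regular outside $B'$, hence constant. This makes $\rho$ constant, which is false.

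So $\rho$ has a pole along a prime divisor of $\widetilde W$ which does not lie over $B'$. Its image $Y\subset W$ is not invariant, and the corresponding branch is tangent to $U$ along $Y$.

It remains to prove that there is no tangency locus. Suppose that there is one.

\emph{Step 2. Local data.} Fix a vector $U'$ such that the plane spanned by $U$ and $U'$ is transversal to each tangency locus at its general point. Let $Y$ be a tangency locus and $p\in Y$ a general point. The invariant variety $Y+H$ has codimension at most one. By Lemma \ref{lm:div}, the line $p+\CC U$ therefore lies neither in $\cP$ nor in any $\cP-V_j$.

The branches of $\cP$ at $p$ contain $Y$, so they cut the plane $\{p+tU+sU'\}$ in smooth curves with distinct tangents. Exactly one of these curves is tangent to the $t$-axis. It has the form
$$
\gamma s=t^b+O(t^{b+1}),\qquad b\ge2,\quad\gamma\ne0,
$$
and on the others $t=O(s)$. Let $\nu>0$ be the multiplicity of the tangent branch in $\cN$, and $\nu'\ge0$ the sum of the multiplicities of the others. The numbers $b,\nu,\nu'$ depend only on $Y$. The coefficient $\gamma=\gamma_Y(p)$ is holomorphic and non-zero outside a proper subvariety of $Y$.

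Fix a flat metric on $A$. Let $\mu(Y)\in(0,\infty)$ be the least $r$ such that $|\gamma_Y|\le r$ on at least half of the volume of $Y$. If $Y$ is a point, this is $|\gamma_Y|$. An identity $\gamma_{Y+V_j}(p+V_j)=\kappa\gamma_Y(p)$ with constant $\kappa$ implies $\mu(Y+V_j)=|\kappa|\mu(Y)$. Fix a value of $b$ which occurs. Among the tangency loci with this $b$, call those with the largest $\mu$ \emph{extremal}.

\emph{Step 3. Rescaling.} Let $Y$ be extremal. Put $t=\varepsilon T$ and $s=\varepsilon^b/\gamma$, and let $\varepsilon\to0$. By \eqref{eq:local}, $-\varepsilon^3f$ tends to
$$
F(T)=\frac{\nu'}{T^3}+\nu\sum_{\omega^b=1}\frac1{(T-\omega)^3},
$$
locally uniformly away from $0$ and the points $\omega$. By the argument principle, the order of $F$ at $T_0\in\CC$ is the total multiplicity of the zeros and poles of $f$ which tend to $T_0$.

These points are given by \eqref{eq:div}. A branch of $\cN_j$ transversal to $U$ gives a point tending to $0$. A tangent branch with data $(b_j,\gamma_j)$ gives points tending to $0$ if $b_j<b$, to $\infty$ if $b_j>b$, and to the $b$-th roots of $\gamma_j/\gamma$ if $b_j=b$.

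Hence, if $F(T_0)=0$ with $T_0\ne0$, then some $Y+V_j$ is a tangency locus with the same $b$ and with $\gamma_{Y+V_j}(p+V_j)=T_0^b\gamma_Y(p)$. The function $F$ does not depend on $p$, and $p$ is general, so this is an identity on $Y$. Since $Y$ is extremal, \emph{$F$ has no zero in $|T|>1$.}

Let $J$ be the set of $j$ for which $Y+V_j$ is a tangency locus with the same $b$ and with $\gamma_{Y+V_j}(p+V_j)=\gamma_Y(p)$. These loci are also extremal. Write $\nu_j,\nu'_j$ for their multiplicities. Counting at $T_0=1$ and at $T_0=0$ gives
\begin{equation}\label{eq:count}
\sum_{j\in J}\nu_j-3\nu=-3,\qquad
\sum_{j\in J}\nu'_j-3\nu'\le-3\quad\text{if }\nu'>0 .
\end{equation}

\emph{Step 4. The zeros of $F$.} For $|T|>1$ we have
$$
T^3F=\nu'+b\nu\sum_{k\ge0}\binom{bk+2}{2}T^{-bk}.
$$
Summing the series in terms of $\xi=(T^b+1)/(T^b-1)$, we get
$$
\frac{8T^3F}{b\nu}=b^2\xi^3+3b\xi^2+(4-b^2)\xi+4-3b+\frac{8\nu'}{b\nu}.
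$$
The region $1<|T|\le\infty$ maps onto $\operatorname{Re}\xi>0$, and the cubic is positive at $\xi=1$, the image of $T=\infty$. So this real cubic has no root with $\operatorname{Re}\xi>0$. It therefore equals
$$
b^2(\xi+\alpha)(\xi^2+\beta_1\xi+\beta_0),\qquad\alpha,\beta_0,\beta_1\ge0 .
$$
The coefficient of $\xi$ gives $b^2(\alpha\beta_1+\beta_0)=4-b^2$, so $b=2$ and $\beta_0=0$. The constant term then vanishes, which means that $\nu=2\nu'$.

This holds for every extremal locus, so also $\nu_j=2\nu_j'$ for $j\in J$. The first relation in \eqref{eq:count} becomes $\sum_{j\in J}\nu_j'-3\nu'=-\frac32$, which contradicts the second.
\end{proof}

Next we exclude the superposition of different elliptic phases.

\begin{lemma}\label{lm:parallel}
If all components of $\cP$ are translates of abelian subvarieties, then they are translates of a single one.
\end{lemma}

\begin{proof}
Suppose that two components $W,W'$ have different tangent hyperplanes. Choose linear forms $t,s$ on $\CC^g$, with $t(U)=1$ and $s(U)=0$, so that these hyperplanes are $t=0$ and $t=s$. Let $K_0$ be the abelian subvariety with tangent space $t=s=0$. The translates $Y$ of $K_0$ in $W$ are the points of the genus one curve $W/K_0$.

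Centre the coordinates at a general point of such a $Y$. Every component of $\cN$ or $\cN_j$ through this point contains $Y$, so it has an equation $t=xs$ with $x\in\CC$. Let $n_x(Y)$ and $m_x(Y)$ be the multiplicities of $t=xs$ in $\cN$ and in $\dv f$. By \eqref{eq:div}, $f$ is a unit times $\prod_x(t-xs)^{m_x(Y)}$. Comparing the lowest homogeneous part with \eqref{eq:local}, we obtain
$$
\sum_x\frac{n_x(Y)}{(t-xs)^3}=\Bigl(\sum_xn_x(Y)\Bigr)\prod_x(t-xs)^{m_x(Y)},
$$
where the constant is found by putting $s=0$. Since $m_0(Y)=-3$, we may multiply by $t^3$ and put $(t,s)=(0,-1)$. This gives
\begin{equation}\label{eq:product}
\frac{n(W)}{\sum_xn_x(Y)}=\prod_{x\ne0}x^{m_x(Y)}.
\end{equation}
For all but finitely many $Y$, no other component occurs and both sides are $1$.

Fix $x\ne0$, and let $\cN^x$ be the part of $\cN$ parallel to $t=xs$. The sum $\sum_Ym_x(Y)$ is the degree on $W/K_0$ of the restriction of $\sum_j\cN^x_j-3\cN^x$. It is zero, because translates have the same degree. So the product of the right sides of \eqref{eq:product} over all $Y$ is $1$. But each left side lies in $(0,1]$, and it is less than $1$ when $Y$ lies in the non-empty set $W\cap W'$. This is a contradiction.
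\end{proof}

We now obtain the main result.

\begin{proposition}\label{prop:main}
Let $f$ be an abelian solution whose polar divisor $\cP$ has ordinary singularities in codimension one. Then $f$ is the pull-back of an elliptic function under a homomorphism $A\to E=A/K$, where $K$ is an abelian subvariety of codimension one.

If $\cP$ is also irreducible, then up to translation this elliptic function is $y+c$, and the images of $V_0,V_1,V_2$ are the three solutions of $y(v)=c$. That is, the solution is one of those in Proposition \ref{prop:ell}.
\end{proposition}

\begin{proof}
By Lemmas \ref{lm:linear} and \ref{lm:parallel}, $\cP$ is a union of translates of one $K$. So $f$ is holomorphic, hence constant, on a general translate of $K$, and it descends to $E=A/K$.

If $\cP$ is irreducible, $f$ has a single pole on $E$. Choose the coordinate $z$ on $E$ so that $D=d/dz$ and the pole is at $0$. By Lemma \ref{lm:pole}, $f=ny+c$ with $n\geq1$. If $v_j$ is the image of $V_j$, then
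$$
\dv f=n\Bigl(\sum_j[-v_j]-3[0]\Bigr).
$$
If two of the $v_j$ vanish, then all do, which is impossible. If exactly one vanishes, then $n=\frac32$ and the other two are $\pm v$. As the multiplicities are integers, $v=-v$ and $\dv f=3[v]-3[0]$. This contradicts Abel's theorem, since $3v=v\neq0$. So no $v_j$ vanishes, $n=1$, and the zeros of $y+c$ are the points $-v_j$.
\end{proof}

For theta divisors the hypothesis is automatic.

\begin{proposition}\label{prop:theta}
Let $(A,\Theta)$ be a principally polarized abelian variety, and let $f$ be an abelian solution which is holomorphic outside $\Theta$. Then $(A,\Theta)$ has an elliptic curve $E$ as a direct factor, and $f$ is the pull-back of a solution of Proposition \ref{prop:ell} on $E$. In particular, there is no such solution on the Jacobian of a smooth curve of genus $g\ge2$, for any $U,V_0,V_1,V_2$.
\end{proposition}

\begin{proof}
By the decomposition theorem \cite[Theorem 4.3.1]{BL}, $(A,\Theta)$ is a product of principally polarized abelian varieties $(A_i,\Theta_i)$ with $\Theta_i$ irreducible. An irreducible theta divisor is normal, by Ein and Lazarsfeld \cite[Theorem 1]{EL}. So $\Theta$, and with it $\cP$, has normal crossings in codimension one.

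By Proposition \ref{prop:main}, the components of $\cP$ are translates of one $K$. Since $\Theta_i$ is ample, its preimage in $A$ is such a translate only if $\dim A_i=1$, and then $K$ is the product of the other factors. Hence $\cP$ is irreducible, and the second part of Proposition \ref{prop:main} applies. The theta divisor of a Jacobian is irreducible, which gives the last assertion.
\end{proof}

\begin{remark}
Proposition \ref{prop:theta} covers all polynomials in the Kleinian $\wp$-functions. It also covers all quotients
$$
\mathrm{const}\cdot\frac{\theta(z+V_0)\theta(z+V_1)\theta(z+V_2)}{\theta(z)^3},
$$
where the $V_j$ are lifted to $\CC^g$ with sum zero. Such quotients appear in the three-term addition formula for cyclic trigonal curves of genus three \cite{EEMOP}. They do not solve \eqref{eq:toda} along any linear flow.
\end{remark}

\section{First integrals of the periodic lattice}

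Let $G$ be a finite quotient of the group $\ZZ[\zeta]$, of order $N$. We assume that it is \emph{non-degenerate}, that is, $0,\pm1,\pm\zeta,\pm\zeta^2$ are distinct in $G$. Equivalently, the quotient graph has no loops or multiple edges. Then $L=(L_{k\ell})$ is an $N\times N$ matrix. Its columns have sum zero, and its rank is $N-1$ by Lemma \ref{lm:harm}(1).

Put $u_\ell=\ee^{q_\ell}$, $p_\ell=\dot q_\ell$ and $r_\ell=\ddot q_\ell$. The $u_\ell$ are algebraically independent over $\CC(q,p,r)$, so we treat them as further variables. Write $\partial_k^r=\sum_\ell L_{\ell k}\,\partial/\partial r_\ell$, and define $\partial_k^p$ and $\partial_k^q$ likewise. Equation \eqref{eq:toda} on $G$ is the vector field $X=X_0+X_1$, where
$$
X_0=\sum_\ell\Bigl(p_\ell\frac{\partial}{\partial q_\ell}+r_\ell\frac{\partial}{\partial p_\ell}+p_\ell u_\ell\frac{\partial}{\partial u_\ell}\Bigr),\qquad
X_1=-2\sum_ku_k\partial^r_k .
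$$
Let $Q,P,R$ be the sums of the $q_\ell,p_\ell,r_\ell$. Since $\dot R=0$, there are two obvious first integrals,
$$
R\qquad\text{and}\qquad S=P^2-2QR .
$$

\begin{lemma}\label{lm:free}
A rational first integral of $X_0$ does not depend on $u$.
\end{lemma}

\begin{proof}
Along an orbit of $X_0$, the variables $q,p,r$ are polynomials in $t$, and $u_\ell(t)=u_\ell\,\ee^{p_\ell t+r_\ell t^2/2}$. For a general initial point the $r_\ell$ are linearly independent over $\QQ$, so the $u_\ell(t)$ are algebraically independent over $\CC(t)$. The Zariski closure of the orbit thus contains all points with the given $(q,p,r)$.
\end{proof}

\begin{proposition}\label{prop:int}
For every non-degenerate $G$, the following hold.
\begin{enumerate}
\item Every first integral which is rational in $q,\ee^q,\dot q,\ddot q$ is a rational function of $R$ and $S$.
\item Every first integral which is a meromorphic function of $(u,p,r)$ near the origin is a function of $R$.
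\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $I\ne0$ be a rational first integral. Expand it as $I_0+I_1+\cdots$, where $I_i$ is rational and homogeneous of degree $d+i$ in $u$, and $I_0\ne0$. Then $X_0I_0=0$. By Lemma \ref{lm:free}, $d=0$ and $I_0=I_0(q,p,r)$. The next order gives
$$
X_0I_1=2\sum_ku_k\,\partial_k^rI_0 .
$$
The operators $\vartheta_k=u_k\,\partial/\partial u_k$ commute with $X_0$. So $(\vartheta_\ell-\delta_{\ell k})\vartheta_kI_1$ is a first integral of $X_0$ of degree one in $u$, and it vanishes by Lemma \ref{lm:free}. Hence $\vartheta_kI_1=2u_kh_k(q,p,r)$, where $h_k$ is rational and
$$
(X_0+p_k)h_k=\partial_k^rI_0 .
$$

Restrict this to a general orbit $(q+tp+\frac12t^2r,\ p+tr,\ r)$ of $X_0$. Since $I_0$ is invariant under this linear flow, we obtain
$$
\frac{dh_k}{dt}+(p_k+tr_k)h_k=\partial_k^rI_0-t\,\partial_k^pI_0+\tfrac12t^2\,\partial_k^qI_0,
$$
with the derivatives of $I_0$ taken at the initial point. A rational solution $h_k(t)$ has no pole, so it is a polynomial of degree at most one. Eliminating its two coefficients gives $Y_kI_0=0$, where
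$$
Y_k=\partial_k^r+w_k\partial_k^p+\frac12\Bigl(w_k^2-\frac1{r_k}\Bigr)\partial_k^q,\qquad w_k=\frac{p_k}{r_k}.
$$

Let $\ell=k+\zeta^j$. The edges of the graph are one-way, so $L_{k\ell}=1$ and $L_{\ell k}=0$. Thus $Y_k$ annihilates the coefficients of $Y_\ell$, while $Y_\ell r_k=1$ and $Y_\ell w_k=(w_\ell-w_k)/r_k$. Therefore
$$
[Y_\ell,Y_k]=\frac{w_\ell-w_k}{r_k}\bigl(\partial_k^p+w_k\partial_k^q\bigr)+\frac1{2r_k^2}\,\partial_k^q .
$$
This bracket annihilates $I_0$. Taking $\ell=k+1$ and $\ell=k+\zeta$, and then using $Y_k$, we find
$$
\partial_k^qI_0=\partial_k^pI_0=\partial_k^rI_0=0\qquad(k\in G).
$$

The columns of $L$ span the vectors with sum zero, so $I_0\in\CC(Q,P,R)=\CC(S,P,R)$. In the latter coordinates $X_0=R\,\partial/\partial P$, and so $I_0\in\CC(R,S)$. Now $I-I_0$ is a first integral. If it were non-zero, its expansion would begin in positive degree, whereas we have shown that $d=0$. Hence $I=I_0$.

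(2) Give $u,p,r$ the weights $3,1,2$. On functions of these variables, $X$ raises the weight by one. The lowest weight part of a meromorphic germ $I$ is the quotient of the lowest weight parts of its numerator and denominator. If $XI=0$, this part is a rational first integral independent of $q$. By (1) it is a constant times a power of $R$.

Subtracting it and repeating, we find Laurent polynomials $\Phi$ such that $I-\Phi(R)$ has arbitrarily high weighted order. So every constant vector field which annihilates $R$ annihilates $I$.
\end{proof}

\begin{remark}
Liouville integrability, for any Poisson structure on the $3N$-dimensional phase space, requires at least $3N/2$ independent first integrals. Since $N\ge7$, it is impossible with integrals of either class above. Likewise, the spectral invariants of any Lax pair with rational entries are functions of $R$ and $S$.
\end{remark}

\begin{remark}
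The real periodic lattice has a monotone quantity. For a real solution, summation by parts gives
\begin{multline*}
\frac{d}{dt}\sum_\ell\Bigl(q_\ell\ddot q_\ell-\frac12\dot q_\ell^{\,2}\Bigr)\\
=2\sum_{\ell,j}\Bigl(\ee^{q_\ell}-\ee^{q_{\ell+\zeta^j}}-(q_\ell-q_{\ell+\zeta^j})\,\ee^{q_{\ell+\zeta^j}}\Bigr).
\end{multline*}
By convexity the right side is positive unless $q_\ell$ is independent of $\ell$. So every real solution periodic in both $\ell$ and $t$ is constant. This explains why the regular periodic solutions in \cite{M} are complex valued.
\end{remark}

\section{Discussion}

The solution found in \cite{M} belongs to a family which exists on every elliptic curve, so the automorphism of order three is not needed. By Proposition \ref{prop:theta}, this family contains all abelian solutions with poles on a theta divisor. In this standard sense the suggested solutions of higher genus do not exist. Proposition \ref{prop:int} answers the question of integrability negatively, in the sense of rational or meromorphic first integrals of the periodic lattice. On both points \eqref{eq:toda} differs from Toda's original equation.

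We have not classified all abelian solutions. The hypothesis on the singularities of $\cP$ is used only in Lemma \ref{lm:linear}, and we do not know whether it can be removed. We have also not treated elliptic solutions with several poles in a minimal period cell, or multi-phase solutions attached to singular curves.

\end{document}
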